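\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[The Exact Stable Range]{The Exact Stable Range for Homotopy of Character Varieties}
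\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-abelian connected reductive complex group, and let $m(G)$ be the least dimension of a flag variety $G/P$ with $P\neq G$. Gu\'erin, Lawton and Ramras proved that, in a stable range, the $k$-th homotopy group of the smooth locus of the $G$-character variety of a rank $r$ free group is $\pi_k(G)^r\times\pi_{k-1}(PG)$. For $r\geqs3$ we show that this formula holds if and only if $k\leqs 2(r-1)m(G)-2$. We compute the first unstable group, and we prove that every higher homotopy group has strictly larger rank than the formula predicts. For $r=2$ we find the exact stable range and the first correction term for the good locus, and we show that the formula fails for all $k\geqs\dim G$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an integer $r\geqs2$ and a non-abelian connected reductive complex group $G$, with adjoint group $PG$. The character variety of the free group of rank $r$ is the affine quotient $\X_r(G)=G^r/\!\!/G$ by simultaneous conjugation. Its good locus $\X_r(G)^{good}$ consists of the irreducible representations whose centralizer is the center of $G$. Florentino, Lawton and Ramras \cite{FLR} computed a range of its homotopy groups for the general and special linear groups. Gu\'erin, Lawton and Ramras \cite{GLR} showed that the good locus is the smooth locus $\mathcal X_r(G)$ if $r\geqs3$ or if $G$ has no simple factor of rank one. They also proved, for every $G$, that
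\begin{equation}\label{stable}
\pi_k(\X_r(G)^{good})\cong\pi_k(G)^r\times\pi_{k-1}(PG)
\end{equation}
for $1\leqs k\leqs C_{pasbon}-2$, where $C_{pasbon}$ is the real codimension of the set of non-good representations. For simple $G$, their estimate of this number gives the range $k\leqs2(r-1)\mathrm{Rank}(G)-2$. The proof is by transversality, so it does not decide whether \eqref{stable} holds in higher degrees.

In this paper we decide the question in every degree when $r\geqs3$. Let $m(G)$ be the least value of $\dim_\C G/P$ over the proper parabolic subgroups $P$. Theorem \ref{main} shows that, for $r\geqs 3$ and $k\geqs1$,
$$\pi_k(\mathcal X_r(G))\cong\pi_k(G)^r\times\pi_{k-1}(PG)\quad\Longleftrightarrow\quad k\leqs2(r-1)m(G)-2 .$$
The isomorphism here is one of abstract groups. For every $k\geqs2(r-1)m(G)$, the first group has strictly larger rank than the second. In the remaining degree $k=2(r-1)m(G)-1$ we compute the correction to \eqref{stable} integrally (Theorem \ref{first}). It is usually free abelian, but not always. For instance,
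$$\pi_3(\mathcal X_3(\SL_2(\C)))\cong\Z^3\times\Z/8 .$$

For $r=2$ we also find the exact stable range and the first correction term, and we show that \eqref{stable} fails for all $k\geqs\dim G$. If $r=2$ and $G$ has a factor of rank one, it fails for all $k\geqs1$. We leave undecided the finitely many degrees $2m(G)\leqs k<\dim G$ when $r=2$ and there is no such factor.

The equality $C_{pasbon}=2(r-1)m(G)$ (Proposition \ref{codim}) is a modest refinement of the dimension counts in \cite{FLR,GLR}. The main work lies in the failure of \eqref{stable}. We construct spheres that link the reducible locus, and we detect them and their iterated Whitehead products in the homology of spaces of loops in flag varieties. This homology is computed by a Koszul complex, a form of the model of Vigu\'e-Poirrier and Sullivan \cite{VS}. An eigenvector of a Coxeter element then produces periodic families of classes in all residue classes of degrees. For Borel subgroups we use a simplicial resolution in the style of Vassiliev \cite{Va}. The closest earlier results beyond the stable range that we know of concern the cohomology of spaces of generators of matrix algebras. They are due to First, Reichstein and Williams \cite{FRW} and to Gant and Williams \cite{GW}.

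\section{Preliminaries}

Homology and cohomology have rational coefficients unless others are displayed. Dimensions of varieties are complex. We write $\pi_k(-)_\Q=\pi_k(-)\otimes\Q$.

\subsection{Reductive Groups}
Let $\wt G$ be the universal cover of the derived group of $G$. Its simple factors are called the simple factors of $G$. Let $\nu(G)$ be the number of conjugacy classes of parabolic subgroups with $\dim G/P=m(G)$. Throughout,
$$m=m(G),\qquad c=(r-1)m .$$
The number $m(G)$ is the minimum of $m(G')$ over the simple factors $G'$. We call a factor \emph{minimal} if it attains this minimum.

Suppose that $G$ is simple and simply connected. We fix a maximal torus and a Borel subgroup $T\subset B$. We write $W$ for the Weyl group, $\ell$ for the rank, $N$ for the number of positive roots and $h$ for the Coxeter number. The ring $H^*(BG)=\Q[\mathfrak t]^W$ has generators $f_1,\dots,f_\ell$ of polynomial degrees $2=e_1\leqs\dots\leqs e_\ell=h$, and each of the degrees $2$ and $h$ occurs once. The group $\pi_k(G)$ is finite unless $k=2e_a-1$ for some $a$. The homology $H_*(\Omega G;\Z)$ is torsion-free and lies in even degrees \cite{Bo1}. The table in Appendix \ref{app} gives $m$ and $\nu$, and it shows that $m\geqs h-1\geqs\ell$.

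\subsection{Good Representations}
We identify representations with tuples $\rho=(\rho_1,\dots,\rho_r)\in G^r$. A tuple is \emph{irreducible} if it lies in no proper parabolic subgroup. Its stabilizer in $PG$ is then finite \cite{Ri}, and the tuple is \emph{good} if this stabilizer is trivial. The good tuples form a non-empty Zariski open set, which is a principal $PG$-bundle over $\X_r(G)^{good}$; see \cite{JM,BL} and \cite[Section 3]{GLR}.

Put $R=\wt G^r$, let $U\subset R$ be the preimage of the good tuples of $G^r$, and put $Y=U/PG$. Multiplying the entries of a tuple by central elements does not affect goodness. Hence, if $\mathfrak z$ is the center of $\mathfrak g$, the space $\mathfrak z^r\times Y$ is a connected covering of $\X_r(G)^{good}$ with group $\pi_1(G)^r$.

Let $F$ be the homotopy fiber of $U\to R$. We write $U^-,Y^-,F^-$ for these spaces when $G$ is replaced by $PG$, and $U^+,Y^+,F^+$ when it is replaced by $\wt G$. Then
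$$U^-\subset U\subset U^+,$$
and the spaces with a superscript are products over the simple factors.

\subsection{The Comparison Map}
We recall the construction of \cite[Section 7]{GLR}. The homotopy orbit space $(G^r)_{hPG}$ fibers over $BPG$, and the trivial representation gives a section. The inclusion of the good tuples therefore induces a homomorphism
$$\gamma_k\colon\pi_k(\X_r(G)^{good})\longrightarrow\pi_k((G^r)_{hPG})=\pi_k(G)^r\times\pi_{k-1}(PG).$$
The underlying map has homotopy fiber $F$. For $k\geqs2$, the map $\gamma_k$ is the one in the exact sequence
\begin{equation}\label{les}
\pi_{k+1}(R_{hPG})\to\pi_k(F)\to\pi_k(Y)\xrightarrow{\ \gamma_k\ }\pi_k(R_{hPG})\to\pi_{k-1}(F).
\end{equation}

\section{The codimension of non-good representations}

For a proper parabolic subgroup $P\subset\wt G$, put
$$\wt Z_P=\{(x,\rho)\in\wt G/P\times R\mid\rho_ix=x\text{ for all }i\}\cong\wt G\times_PP^r .$$
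This variety is smooth and irreducible, and it maps properly to $R$. Let $Z_P$ be its image.

\begin{lem}\label{orbit}
In a linear representation of a connected semisimple group $G$, every orbit that is not a point has dimension greater than $m(G)$.
\end{lem}

\begin{proof}
After discarding a trivial summand, we may assume that the representation $V$ has no non-zero invariant vector. The closure of the orbit in $\mathbb P(V\oplus\C)$ meets $\mathbb P(V)$ in a non-empty invariant set of smaller dimension. This set contains a closed orbit $G/Q$. Since $G$ has no non-trivial characters, $Q\neq G$.
\end{proof}

\begin{prop}\label{codim}
The set $R-U$ has codimension $c$. Its components of codimension $c$ are the $\nu(G)$ distinct varieties $Z_P$ with $\dim\wt G/P=m$, and for these the map $\wt Z_P\to Z_P$ is birational. The set $U^+-U^-$ has codimension greater than $c$.
\end{prop}

\begin{proof}
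The reducible locus is the union of the $Z_P$ with $P$ maximal. Let $\rho\in P^r$ be general. Then $\rho_1$ is regular semisimple, and a parabolic subgroup containing $\rho_1$ contains its maximal torus. There are finitely many such subgroups, and $\rho_2$ lies in no proper one other than $P$. So $\wt Z_P\to Z_P$ is birational, and non-conjugate maximal parabolic subgroups give different varieties. A dimension count shows that $Z_P$ has codimension $(r-1)\dim\wt G/P$.

Now let $\rho\notin U^-$ be irreducible. We argue as in \cite[Section 4]{GLR}. The image of $\rho$ in $PG^r$ commutes with an element $s\neq1$ of finite order, so $\rho$ normalizes the connected centralizer $C\subset\wt G$ of $s$. The group $C$ contains a maximal torus. Hence it has finite index in its normalizer, and there are finitely many possibilities for $C$ up to conjugacy. The tuples that normalize some conjugate of $C$ have codimension at least $(r-1)\dim\wt G/C$. This exceeds $c$, by Lemma \ref{orbit} applied to $\Ad(s)\in\mathrm{End}(\mathfrak g)$.
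\end{proof}

\begin{cor}\label{conn}
The space $F$ is $(2c-2)$-connected, and $H_{2c-1}(F;\Z)\cong\Z^{\nu(G)}$. The map $\gamma_k$ is bijective for $k\leqs2c-2$ and surjective for $k=2c-1$. The inclusion $Y\to Y^+$ is $(2c+1)$-connected.
\end{cor}

\begin{proof}
The connectivity statements follow from transversality. Since $R$ is simply connected, $H_{2c-1}(F;\Z)\cong H_{2c}(R,U;\Z)$. The latter group has a basis dual to the fundamental classes of the components of $R-U$ of codimension $c$.
\end{proof}

\begin{rem}
Thus $C_{pasbon}=2(r-1)m(G)$. The lower bound for $C_{pasbon}$ in Section 6 of the arXiv version of \cite{GLR} is correct for simple groups, but it is too large for some products, such as $\SL_2(\C)\times\SL_2(\C)$. We do not use it.
\end{rem}

\section{The First Unstable Homotopy Group}

We have $c=1$ exactly when $r=2$ and $G$ has a factor of type $A_1$. This case needs a separate calculation.

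\begin{lem}\label{markov}
Let $G=\SL_2(\C)$ and $r=2$. The function $\tau=\mathrm{tr}[\rho_1,\rho_2]-2$ induces an isomorphism $\pi_1(Y^+)\cong\pi_1(\C^*)$. The image of $\pi_k(Y^-)\to\pi_k(Y^+)$ has positive rank for $k=2$ and infinite rank for $k\geqs3$.
\end{lem}

\begin{proof}
In trace coordinates, $\X_2(G)=\C^3$ and $\tau=x^2+y^2+z^2-xyz-4$, and $Y^+=\{\tau\neq0\}$; see \cite{Go}. The function $\tau$ has five critical points, all non-degenerate. Four lie over $0$ and one lies over $-4$. The projective closure of every fiber is smooth at infinity, where its boundary is the normal crossing triangle $xyz=0$. So Picard--Lefschetz theory applies to $\tau$ as it does to a proper map.

Up to homotopy, $\C^3$ is obtained from a smooth fiber $S$ by attaching five $3$-cells. Hence the affine surface $S$ is simply connected, and $H_2(S)\cong\Q^5$. The monodromy around $0$ acts on $H_2(S)$ as a product of four commuting reflections, so its square is the identity. The infinite cyclic cover of $Y^+$ defined by $\tau$ is obtained from $S$ by attaching one $3$-cell for each logarithm of $-4$. The attaching classes form one orbit of this monodromy, so they span a space of dimension at most $2$.

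The cover is therefore equivalent to a simply connected $3$-complex with $b_2\geqs3$ and $b_3=\infty$. This proves the first claim. Rationally, such a complex is a wedge of $2$-spheres and $3$-spheres. Its homotopy Lie algebra is free, with generators in $\pi_2$ and $\pi_3$, and $\pi_k(Y^+)_\Q$ is infinite dimensional for $k\geqs3$. By Corollary \ref{conn}, the generators come from $Y^-$.
\end{proof}

For $n\geqs4$, let $\vartheta_n$ be the least positive value of the Pontryagin class $p_{n-1}$ on $\pi_{4n-4}(B\mathrm{SO}(2n))$. It exists because $p_{n-1}$ is rationally indecomposable. For a simple group $G$ with $\nu=\nu(G)$, define the non-zero group
$$\Gamma_r(G)=\begin{cases}
\Z/8&\text{in type }A_1\text{ with }r=3,\\
\Z\times\Z/\bigl((n^2-1)(n-1)!\bigr)&\text{in type }A_n,\ n\geqs2,\text{ with }r=2,\\
\Z^{\nu-1}\times\Z/\bigl(2n(n-2)\vartheta_n\bigr)&\text{in type }D_n,\ n\geqs4,\text{ with }r=2,\\
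\Z^\nu&\text{otherwise.}
\end{cases}$$
For general $G$, let $\Gamma_r(G)$ be the product of these groups over the minimal factors.

\begin{thm}\label{first}
For every $r\geqs2$ there is an exact sequence
$$0\to\Gamma_r(G)\to\pi_{2c-1}(\X_r(G)^{good})\to\pi_{2c-1}(G)^r\times\pi_{2c-2}(PG)\to0 .$$
It splits, except possibly when $r=2$ and some minimal factor has type $D_n$, $n\geqs4$.
\end{thm}

\begin{proof}
By Corollary \ref{conn}, the map $\gamma_{2c-1}$ is surjective and $\pi_{2c-1}(Y)=\pi_{2c-1}(Y^+)$. If $c=1$, the kernel is $\pi_1(Y^+)$. By Lemma \ref{markov}, this has one factor $\Z$ for each factor of type $A_1$. The corresponding functions $\tau$ descend to $\X_r(G)^{good}$ and give a retraction onto the kernel.

Let $c\geqs2$. For a non-minimal factor, $\gamma_{2c-1}$ is bijective. So we may assume that $G$ is simple and simply connected.

By the relative Hurewicz theorem, the map $\pi_{2c}(R_{hPG})\to\pi_{2c-1}(F)=\Z^\nu$ in \eqref{les} is evaluation of the equivariant fundamental classes $[Z_P]\in H^{2c}(R_{hPG};\Z)$, where $\dim G/P=m$. It vanishes on the finite group $\pi_{2c}(R)$. We therefore need the restriction $\kappa_P$ of $[Z_P]$ to the section $BPG$.

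Put $X=G/P$. The class $[Z_P]$ is the push-forward of $[\wt Z_P]$. The variety $\wt Z_P$ is the transverse preimage of the product of the diagonals under the map $X\times R\to(X\times X)^r$ sending $(x,\rho)$ to $(x,\rho_ix)_i$. At the trivial representation, each diagonal contributes the equivariant Euler class of $X$. By the localization formula,
$$\kappa_P=\int_X\mathrm{eu}(TX)^r=\sum_{w\in W/W_P}w(\varepsilon)^{r-1}\quad\text{in }\Q[\mathfrak t]^W ,$$
where $W_P$ is the Weyl group of $P$ and $\varepsilon$ is the product of the weights of $\mathfrak g/\mathfrak p$.

If $c$ is not one of the degrees $e_a$, then $\kappa_P$ is rationally decomposable. It then vanishes on spheres, and $\ker\gamma_{2c-1}=\Z^\nu$. By the table in Appendix \ref{app}, the number $c$ is a degree only in the first three cases of the definition of $\Gamma_r(G)$. To treat these, recall that the Chern class $c_n$ takes the value $\pm(n-1)!$ on a generator of $\pi_{2n}(B\mathrm{SU}(q))$ for $2\leqs n\leqs q$ \cite{Bo2}. Also, if $p(z)=\prod_{i=1}^q(z-t_i)=\sum_j b_jz^{q-j}$, then Newton's identities give
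$$\sum_ip'(t_i)\equiv q\sum_it_i^{q-1}+qb_{q-1}\equiv-q(q-2)b_{q-1}$$
modulo decomposable symmetric polynomials.
\begin{itemize}
\item In type $A_1$ with $r=3$, we have $\kappa_P=2(2t)^2=-8c_2$.
\item In type $A_n$ with $r=2$, both classes $\kappa_P$ equal $\pm\sum p'(t_i)$ with $q=n+1$. So $\kappa_P\equiv\pm(n^2-1)c_n$.
\item In type $D_n$ with $r=2$, the quadric gives
$$\kappa_P=\pm2\sum_i\prod_{j\neq i}(t_i^2-t_j^2)\equiv\pm2n(n-2)p_{n-1}.$$
For $n=4$, triality permutes the three classes $\kappa_P$, so their values on the rank one group $\pi_{12}(BPG)$ agree up to sign.
\end{itemize}
In each case the cokernel of $\pi_{2c}(R_{hPG})\to\Z^\nu$ is $\Gamma_r(G)$.

It remains to split the sequence. The group $\pi_{2c-1}(R_{hPG})$ is a direct sum of cyclic groups, each coming from $BPG$ or from one factor $G$ of $R$. It suffices to lift a generator of finite order $q$ to an element killed by $q$. Extend the generator to a map from $M=S^{2c-1}\cup_qe^{2c}$ to $G$ or to $BPG$. The only obstructions to lifting this map to $Y$ are the pull-backs of the classes $[Z_P]$ to $H^{2c}(M;\Z)$.

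The space $M$ is the double suspension of a connected complex. A map $M\to G$ factors through $\Sigma\Omega G$, whose integral cohomology vanishes in degree $2c$. A map $M\to BPG$ factors through $\Sigma^2\Omega G$, whose integral cohomology is torsion-free and has trivial products. So the obstructions vanish if the classes $\kappa_P$ are rationally decomposable. In the two special cases of type $A$, we have $\pi_{2c-1}(BPG)=0$. This leaves only type $D_n$ with $r=2$.
\end{proof}

\section{Loops in Flag Varieties}

In this section and the next, $G$ is simple and simply connected.

For a space $M$ with a map to $R$, let $M^\sharp$ be its homotopy fiber, formed with paths starting at the identity. Thus $F=U^\sharp$, and $R^\sharp$ is contractible. The space $M^\sharp$ is a principal $\Omega R$-bundle over $M$, so its homology is a module over
$$\cS=H_*(\Omega R)=\Q[\,y_{ia}\mid1\leqs i\leqs r,\ 1\leqs a\leqs\ell\,].$$
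Here $y_{ia}$ is the spherical class of degree $2e_a-2$ that comes from the $i$-th factor of $R$ and is dual to $f_a$.

Let $P\supset B$ be a proper parabolic subgroup with Levi subgroup $L\supset T$, and put $d=\dim G/P$. We study the space
$$\Phi_P=\wt Z_P^{\,\sharp}.$$
(Applying paths in $G$ to points of $G/P$ identifies it, up to homotopy, with the space of free maps from a wedge of $r$ circles to $G/P$.) Write $H^*(BL)=\Q[x_1,\dots,x_\ell]$, where $x_b$ has polynomial degree $s_b$ and $s_1=1$. Then
$$H:=H^*(G/P)=\Q[x_1,\dots,x_\ell]/(f_1,\dots,f_\ell).$$

\begin{lem}\label{koszul}
The $\cS$-module $H_*(\Phi_P)$ is the homology of the Koszul complex
$$\cK=H\otimes\cS\otimes\textstyle\bigwedge(\theta_{ib}\mid 1\leqs i\leqs r,\ 1\leqs b\leqs\ell),\qquad
\displaystyle\partial\theta_{ib}=\sum_a\frac{\partial f_a}{\partial x_b}\,y_{ia}.$$
An element of $H$ of polynomial degree $p$ has homological degree $2d-2p$. Multiplication by $\theta_{ib}$ adds $2s_b-1$ to the degree, and multiplication by $y_{ia}$ adds $2e_a-2$.
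\end{lem}

\begin{proof}
The homotopy orbit space $L_{hL}$ for conjugation is the free loop space of $BL$. Its cohomology is the algebra of differential forms on $\Q[x]$, naturally in $L$ \cite{VS}. Hence $H^*((L^r)_{hL})=\Q[x]\otimes\bigwedge(\bar x_{ib})$. The corresponding generator $\bar f_{ia}$ for $G$ pulls back to $\sum_b(\partial f_a/\partial x_b)\bar x_{ib}$, and the restrictions of the $\bar f_{ia}$ to $R$ are the primitive generators of $H^*(R)$.

The space $\wt Z_P\simeq G\times_LL^r$ is the pull-back of $(L^r)_{hL}$ along $G/L\to BL$. By the Leray--Hirsch theorem and the formality of $G/P$, it has the model $H\otimes\bigwedge(\bar x_{ib})$ with zero differential. Rationally, $R$ is a product of Eilenberg--MacLane spaces. So the principal fibration $\Phi_P\to\wt Z_P$ has the model
\begin{equation}\label{model}
H\otimes\textstyle\bigwedge(\bar x_{ib})\otimes\Q[u_{ia}],\qquad\displaystyle du_{ia}=\sum_b\frac{\partial f_a}{\partial x_b}\,\bar x_{ib},
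\end{equation}
and the action of $y_{ia}$ is dual to $\partial/\partial u_{ia}$; see \cite[Section 15]{FHT}. Now dualize, and identify the dual of $H$ with $H$ by Poincar\'e duality.
\end{proof}

The class $y_{11}$, of degree $2$, distinguishes $B$ from the other parabolic subgroups.

\begin{lem}\label{nil}
If $P\neq B$, then $y_{11}$ acts nilpotently on $H_*(\Phi_P)$. If $\zeta\in H_*(\Phi_B)$ pairs non-trivially with a class $\beta\in H^*(\wt Z_B)$ divisible by $\bar x_{11}\cdots\bar x_{1\ell}$, then $y_{11}^n\zeta\neq0$ for all $n$.
\end{lem}

\begin{proof}
If $P\neq B$, the linear invariants of $W_P$ do not span $\mathfrak t^*$. So the non-degenerate quadratic form $f_1$ is indecomposable in $\Q[x]$, and we may take $x_b=f_1$ for some $b$. Then $\partial\theta_{1b}$ is $y_{11}$ plus a nilpotent element of $H\otimes\cS$, and it acts by zero on Koszul homology.

For the second claim, $\beta u_{11}^n/n!$ is a cocycle in \eqref{model}. Its value on $y_{11}^n\zeta$ is the value of $\beta$ on $\zeta$.
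\end{proof}

\begin{lem}\label{coxeter}
Let $P$ be maximal. For each $j$ with $2d-2h+3\leqs j\leqs2d$, some class in $H_j(\Phi_P)$ is killed by no power of $y_{1\ell}$. Moreover, $H_j(\Phi_P)\neq0$ for all $j\geqs0$.
\end{lem}

\begin{proof}
By Euler's identity, $\eta=\sum_bs_bx_b\theta_{1b}$ is a cycle. The cycles $x_1^p$ and $x_1^p\eta$ have degrees $2d-2p$ and $2d-2p-1$. We have $x_1^d\neq0$, and all boundaries lie in the ideal generated by the $y_{ia}$. So $H_j(\Phi_P)\neq0$ for $0\leqs j\leqs2d$. Since $y_{1\ell}$ has degree $2h-2$, both claims will follow if no power of $y_{1\ell}$ kills the class of $x_1^p$ or of $x_1^p\eta$ for $0\leqs p\leqs h-2$.

A Coxeter element has a regular eigenvector $v\in\mathfrak t$ whose eigenvalue is a primitive $h$-th root of unity \cite{Sp}. Then $f_a(v)=0$ for $a<\ell$. After moving $v$ by an element of $W$, we may assume that $x_1(v)\neq0$. Since $v$ is regular, the matrix $(\partial f_a/\partial x_b)(v)$ is invertible. Hence there are numbers $\lambda_a\in\C$ such that
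$$\sum_a\lambda_a\frac{\partial f_a}{\partial x_b}(v)=\delta_{1b}\qquad(1\leqs b\leqs\ell).$$
Euler's identity gives $x_1(v)=h\lambda_\ell f_\ell(v)$, so $\lambda_\ell\neq0$.

Consider the differential algebra $\C[t]/(t^h)\otimes\bigwedge(\theta)$ with $\partial\theta=t^{h-1}$. Map $\cK$ to it by
$$x_b\mapsto x_b(v)t^{s_b},\qquad y_{1a}\mapsto\lambda_at^{h-e_a},\qquad\theta_{11}\mapsto\theta,$$
sending all other generators to zero. This map kills each $f_a$. It sends $\partial\theta_{1b}$ to $\delta_{1b}t^{h-1}$, so it commutes with the differentials. The images of $y_{1\ell}^nx_1^p$ and $y_{1\ell}^nx_1^p\eta$ are non-zero multiples of $t^p$ and $t^{p+1}\theta$. For $p\leqs h-2$, these are not boundaries.
\end{proof}

For a few groups we need periodic classes of lower degree. Choose as many of the $f_a$ as possible to be among the generators $x_b$. Call the remaining $x_b$ and the remaining $f_a$, and their indices, \emph{essential}. They give a minimal presentation of $H$. Let $\cK^{ess}\subset\cK$ be the subcomplex generated over $H$ by the $y_{ia}$ and $\theta_{ib}$ with $a$ and $b$ essential. The elements $\partial\theta_{ib}$ with $b$ inessential can replace the inessential $y_{ia}$ as polynomial variables. Hence $\cK^{ess}\to\cK$ is a quasi-isomorphism.

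\begin{lem}\label{free}
Let $P$ be maximal. Let $s$ be the largest essential $s_b$, let $e$ be the smallest essential $e_a$, and let $\omega=\sum(2s_b-1)$, summed over the essential $b$. Call a class of $H_*(\Phi_P)$ \emph{free} if no non-zero polynomial in the essential $y_{1a}$ kills it.
\begin{enumerate}
\item If $e>s$, there is a free class of degree $\omega$.
\item If $e\geqs2s>2$, there is a free class of each degree in $[\omega,\omega+2e-2]$.
\item If $\ell=2$, then $\dim H_j(\Phi_P)\geqs2$ for every even $j\geqs2$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in $\cK^{ess}$. Let $\theta$ be the product of all the essential $\theta_{1b}$, and let $\theta'$ be a product of distinct essential $\theta_{2b}$. The essential partial derivatives $\partial f_a/\partial x_b$ have degree at least $e-s$. So $x_1^p\theta\theta'$ is a cycle for $d-(e-s)<p\leqs d$. Modulo the $y_{ia}$ with $i\geqs2$, no boundary has a term divisible by $\theta$. Hence this cycle gives a free class. Taking $p=d$ and $\theta'=1$ proves (1). For (2), let $\theta'$ have degree $0$, $1$, $2s-1$ or $2s$, and let $p$ vary.

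If $\ell=2$, then $f_1$ is inessential, as in the proof of Lemma \ref{nil}. So $\cK^{ess}$ has the form $\Q[x]/(x^{d+1})\otimes\Q[y_1,\dots,y_r]\otimes\bigwedge(\theta_1,\dots,\theta_r)$, with $\partial\theta_i=x^dy_i$ and $y_i$ of degree $2d$. For $0\leqs p<d$, the cycles $x^py_1^n$ and $x^{p+1}y_1^n\theta_1\theta_2$ have degree $2d(n+1)-2p$. All boundaries are divisible by $x^d$, and the coefficient of $\theta_1\theta_2$ in a boundary lies in the ideal $(y_3,\dots,y_r)$. So these two classes are independent.
\end{proof}

\section{Spheres Linking the Reducible Locus}

In this section we also assume that $c\geqs2$. Let
$$\cA\subset\wt H_*(F^+)$$
be the span of the Hurewicz images of the elements of $\pi_*(F^-)$. Our aim is to show that $\cA_k\neq0$. Spheres that are constructed in $F^-$ and detected in $F^+$ will serve for every group between $\wt G$ and $PG$.

\subsection{Spherical Classes}

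\begin{lem}\label{spherical}
The space $\cA$ contains the image of $\wt H_k(F^-)$ for $k\leqs4c-3$. It is stable under $y_{11}$. If $r\geqs3$, it is an $\cS$-submodule.
\end{lem}

\begin{proof}
For an $n$-connected space with $n\geqs1$, the rational Hurewicz map is surjective in positive degrees up to $2n+1$ \cite{KK}. With $n=2c-2$, this is the first claim.

A non-zero multiple of $y_{ia}$ is represented by the adjoint of a map $S^p\to R$, where $p=2e_a-1$. This map can be deformed into $U^-$ if $e_a\leqs c$. The inequality holds for $a=1$. If $r\geqs3$ it holds for all $a$, because $c\geqs2(h-1)\geqs h$. Together with an element $\xi\in\pi_k(F^-)$, we obtain a map of pairs
$$(S^p\vee D^{k+1},\,S^p\vee S^k)\longrightarrow(R,U^-).$$
The induced map of homotopy fibers $(\Omega S^p)_+\wedge S^k\to F^-$ extends $\xi$, and it commutes with the action of $H_*(\Omega S^p)$ on homology. So its image in homology contains $y_{ia}\cdot\xi_*[S^k]$. Its source is a suspension, and the reduced rational homology of a suspension is spanned by spherical classes.
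\end{proof}

We detect classes by intersecting them with varieties lying over the reducible locus. Let $X$ be a closed oriented manifold of real dimension $n$, and let $C\subset X\times R$ be locally closed. Put
$$\cH_*(C)=H_*(O^\sharp,(O-C)^\sharp),$$
where $O$ is an open set in which $C$ is closed. By excision this $\cS$-module does not depend on $O$. It has the following properties, in which all maps are $\cS$-linear.
\begin{itemize}
\item If $C'$ is closed in $C$, the sequence of a triple gives a long exact sequence
$\cdots\to\cH_*(C-C')\to\cH_*(C)\to\cH_*(C')\to\cdots$.
\item If $C$ is an oriented submanifold of real codimension $q$, the Thom isomorphism gives $\cH_*(C)\cong H_{*-q}(C^\sharp)$.
\item If $C$ is closed and lies over the reducible locus, the cross product with $[X]$ gives a map
$\iota_C\colon\wt H_k(F^+)\cong H_{k+1}(R^\sharp,F^+)\to\cH_{k+1+n}(C)$.
\end{itemize}
Taking $X=G/P$ and $C=\wt Z_P$, we obtain an $\cS$-linear map
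$$\iota_P\colon\wt H_k(F^+)\longrightarrow H_{k+1-2(r-1)d}(\Phi_P).$$

\subsection{Transverse Families}
Let $P\supset B$ and $L$ be as before, and write $\mathfrak g=\fu^-\oplus\mathfrak l\oplus\fu$ with $\mathfrak p=\mathfrak l\oplus\fu$. Fix a central cocharacter $\lambda$ of $L$ with positive weights on $\fu$. For a simple root $\alpha$ that is not a root of $L$, let $\fu_\alpha$ be the sum of the root spaces whose roots are congruent to $\alpha$ modulo the root lattice of $L$. Let $V_P$ be the set of pairs $(l,v)\in L^r\times(\bigoplus_\alpha\fu_\alpha)^{r-1}$ such that:
\begin{enumerate}
\item[(a)] the image of $l$ is a good tuple of the adjoint group $PL$ (no condition if $L=T$);
\item[(b)] the vector $v$ has a non-zero component in each $\fu_\alpha^{r-1}$;
\item[(c)] the eigenvalues of $\Ad(l_r)$ on $\fu$ have smaller modulus than all its eigenvalues on $\mathfrak l$.
\end{enumerate}
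Put $E=(\fu^-)^{r-1}$, and define an $L$-equivariant map $\Theta\colon V_P\times E\to R$ by
$$\Theta(l,v,w)=(l_1e^{w_1}e^{v_1},\ \dots,\ l_{r-1}e^{w_{r-1}}e^{v_{r-1}},\ l_r).$$

\begin{lem}\label{family}
Let $\rho=\Theta(l,v,w)$.
\begin{enumerate}
\item The parabolic subgroups containing $\rho$ are the $Q\supset P$ with $w\in\mathfrak q^{r-1}$.
\item The image of $\rho$ in $PG^r$ has trivial centralizer.
\item The map $w\mapsto\Theta(l,v,w)$ is transverse at $w=0$ to $\wt Z_P\to R$.
\end{enumerate}
\end{lem}

\begin{proof}
We use only the following Zariski open consequence of (c):
\begin{equation}\label{open}
\text{the spectra of $\Ad(l_r)$ on $\fu^-$, $\mathfrak l$ and $\fu$ are pairwise disjoint.}
\end{equation}

(1) The subgroups listed clearly contain $\rho$. Conversely, let $Q$ contain $\rho$. Some maximal torus of $Q$ contains the semisimple part of $l_r$. By \eqref{open} this torus lies in $L$, and so it contains the image of $\lambda$.

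Write $Q$ as the stabilizer of a line $\C z$ in a representation of $G$. Then $z$ is a weight vector for $\lambda$, and $e^{v_i}z$ is proportional to $e^{-w_i}l_i^{-1}z$. The first vector is $z$ plus terms of higher weight. The second is $l_i^{-1}z$ plus terms of lower weight. Comparing weights shows that $l_i\in Q$ and $v_i,w_i\in\mathfrak q$.

The group $Q\cap L$ is parabolic in $L$, so $Q\supset L$ by (a). Hence $\mathfrak q$ is the sum of the non-negative weight spaces of a central cocharacter of $L$. By (b) this cocharacter is non-negative on every simple root, so $Q\supset P$.

(2) By \eqref{open}, an element $g$ of the centralizer preserves $\fu$ and $\fu^-$. So $g$ lies in the image of $L$. The factorization $le^we^v$ is unique in $PG$, so $g$ commutes with the images of the $l_i$ and fixes $v$. By (a) it is central in $L$. By (b) all the simple roots are then trivial on $g$, and $g=1$.

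(3) At $(P,\rho)$, the cokernel of the derivative of $\wt Z_P\to R$ is the quotient of $(\mathfrak g/\mathfrak p)^r$ by the vectors $((\Ad(\rho_i)^{-1}-1)\xi)_i$ with $\xi\in\mathfrak g/\mathfrak p$. The directions in $E$ span the first $r-1$ summands. Moreover, $\Ad(l_r)^{-1}-1$ is invertible on $\mathfrak g/\mathfrak p$.
\end{proof}

\subsection{Maximal Parabolic and Borel Subgroups}

\begin{prop}\label{maximal}
Let $P$ be maximal. Put $J=2(r-1)m(L)$ if $\ell\geqs2$, and $J=2(r-1)$ if $\ell=1$. The image of $\wt H_*(F^-)$ under $\iota_P$ contains $H_j(\Phi_P)$ for $j<J$. If $\ell\geqs2$, it also contains a subspace of $H_J(\Phi_P)$ of codimension at most $\nu(L)$.
\end{prop}

\begin{proof}
Consider the vector bundle $\cN=G\times_L(V_P\times E)$ over $\cN_0=G\times_LV_P$. The map $\Theta$ extends by conjugation to $\cN\to R$, and on the zero section it lifts to a map $\cN_0\to\wt Z_P$. By Lemma \ref{family}, the set $\cN-\cN_0$ maps into $U^-$, and the preimage of $\wt Z_P$ in $G/P\times\cN$ is a copy of $\cN_0$, cut out transversally. By naturality of Thom classes, the composite
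$$H_j(\cN_0^\sharp)\cong H_{j+2(r-1)d}(\cN^\sharp,(\cN-\cN_0)^\sharp)\to H_{j+2(r-1)d}(R^\sharp,F^-)\xrightarrow{\iota_P}H_j(\Phi_P)$$
is induced by $\cN_0^\sharp\to\Phi_P$. So it suffices to study this last map.

Its homotopy fiber is that of $\cN_0\to\wt Z_P$. Since $G/L\to G/P$ and $P\to L$ are homotopy equivalences, this is the homotopy fiber of the projection $V_P\to L^r$. Dropping condition (c) does not change the weak homotopy type of $V_P$. Indeed, multiplying $l_r$ by $\lambda(t)$ with $0<t\leqs1$ preserves each of (a), (b) and (c), and for small $t$ it makes (c) hold on any given compact set. The homotopy fiber is therefore
$$F^-_L\times(\fu_\alpha^{r-1}-\{0\}),$$
where $F_L^-$ is the space $F^-$ for the group $L$ (a point if $\ell=1$).

If $\ell\geqs2$, the derived group of $L$ acts non-trivially on $\fu_\alpha$, so $\dim\fu_\alpha>m(L)$ by Lemma \ref{orbit}. By Corollary \ref{conn} for $L$, the fiber is then $(J-2)$-connected, and its homology in degree $J-1$ has dimension $\nu(L)$. If $\ell=1$, the fiber is equivalent to $S^{J-1}$. The Serre spectral sequence gives $H_j(\Phi_P,\cN_0^\sharp)=0$ for $j<J$. For $\ell\geqs2$ it also gives $\dim H_J(\Phi_P,\cN_0^\sharp)\leqs\nu(L)$.
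\end{proof}

\begin{prop}\label{borel}
We have $\cA_k\neq0$ for every $k\geqs2(r-1)N$.
\end{prop}

\begin{proof}
By Lemma \ref{spherical}, it suffices to find classes in $\cA$ of degrees $2(r-1)N$ and $2(r-1)N+1$ that are killed by no power of $y_{11}$.

\emph{Step 1: a resolution of the reducible locus.}
Choose a maximal compact subgroup containing the maximal compact subgroup $T_c$ of $T$, and let $X$ be the unit sphere in its Lie algebra. For $\xi\in X$, let $P(\xi)$ be the parabolic subgroup defined by the non-negative eigenspaces of $\mathrm{ad}(\sqrt{-1}\,\xi)$. The set $\Delta=\{\xi\mid P(\xi)\supset B\}$ is a closed $(\ell-1)$-simplex, and it meets each adjoint orbit in $X$ exactly once. Put
$$C=\{(\xi,\rho)\in X\times R\mid\rho\in P(\xi)^r\}.$$
This set is closed, because $P(\xi)$ grows as $\xi$ passes to a smaller face of $\Delta$. It has one stratum $C_Q$ for each proper parabolic subgroup $Q\supset B$, namely the product of $\wt Z_Q$ with the corresponding open face of $\Delta$. The stratum $C_B$ is open in $C$.

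By Lemma \ref{nil} and the long exact sequences, $y_{11}$ acts nilpotently on $\cH_*(C-C_B)$. So a power of $y_{11}$ kills the kernel of the map
\begin{equation}\label{openstratum}
H_*(\Phi_B)\cong\cH_*(C_B)\longrightarrow\cH_*(C),
\end{equation}
in which we suppress the shift of degree.

\emph{Step 2: two homology classes.}
Take $P=B$ in Lemma \ref{family}, and fix $(l,v)\in V_B$. Let $l_1$ range over $T_c$. Either keep $l_r$ fixed, or let it range over its coset by a circle subgroup of $T_c$. This gives a torus $M\subset V_B$ of real dimension $\ell$ or $\ell+1$.

The map $\Theta\colon M\times E\to R$ is null-homotopic, since it is homotopic to a product of loops in a simply connected group. Choose a lift to $R^\sharp$. On $M\times\{0\}$ it defines a class $[M]\in H_*(\Phi_B)$. This class pairs non-trivially with $\bar x_{11}\cdots\bar x_{1\ell}$ in the first case, and with some $\bar x_{11}\cdots\bar x_{1\ell}\,\bar x_{rb}$ in the second. By Lemma \ref{nil}, no power of $y_{11}$ kills it.

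Let $E'\subset E$ be the set of $w$ that lie in $\mathfrak q^{r-1}$ for some proper parabolic subgroup $Q\supset B$, and put $\Lambda=E-E'$. By Lemma \ref{family}, we have $\Theta(M\times\Lambda)\subset U^-$, and the preimage of $C$ in $M\times X\times E$ is $M\times C'$, where
$$C'=\{(\xi,w)\in\Delta\times E\mid w\in\mathfrak p(\xi)^{r-1}\}.$$
The projection $C'\to E'$ is proper, and its fibers are closed faces of $\Delta$. So it induces an isomorphism on cohomology with compact supports. By Poincar\'e duality, the cross product with $[X]$ is an isomorphism from $H_*(E,\Lambda)$ to the homology of the pair $(X\times E,\,X\times E-C')$.

Let $\mu\in H_{2(r-1)N-\ell+1}(E,\Lambda)$ correspond to a small disc normal to the open stratum $\mathrm{int}(\Delta)\times\{0\}$ of $C'$. Let $\zeta\in\wt H_*(F^+)$ be the image of $[M]\times\partial\mu$ under $M\times\Lambda\to F^-\to F^+$. Its degree is $2(r-1)N$ or $2(r-1)N+1$. By Lemma \ref{family}(3) and naturality of Thom classes, $\iota_C(\zeta)$ is the image of $\pm[M]$ under \eqref{openstratum}. By Step 1, no power of $y_{11}$ kills $\zeta$.

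\emph{Step 3: the classes are spherical.}
Write $E=E_0\oplus E_1$, where $E_0$ comes from the lowest root and $E_1$ from the other negative roots. Then $E'\subset E_1$, so $\Lambda$ is equivalent to the join of $E_0-\{0\}$ and $E_1-E'$. In particular, $\Lambda$ is a suspension. Fix $w_0\in\Lambda$. If $M\times\{w_0\}\to F^-$ is null-homotopic, then $M\times\Lambda\to F^-$ factors through the suspension $M_+\wedge\Lambda$, and so $\zeta\in\cA$.

Since $F^-$ is $(2c-2)$-connected, such a null-homotopy exists if $\dim_{\mathbb R} M\leqs2c-2$. We have $c\geqs\max(2,\ell)$. So this inequality fails only when $\ell=c=2$ and $\dim_{\mathbb R} M=3$, which forces $G=\SL_3(\C)$ and $r=2$.

In that case $F^-$ and $U^-$ are $2$-connected, and $\pi_3(F^-)\cong\Z^2$ injects into $H_3(U^-)$ because $\pi_4(R)$ is finite. It thus suffices to show that $M\times\{w_0\}$ is null-homologous in $U^-$. We use weights in mixed Hodge theory \cite{De}. The map $M\times\{w_0\}\to U^-$ extends to a morphism $T\times T'\to U^-$, where $T'\subset T$ is the Zariski open set defined by \eqref{open}. The groups $H^3(R)$ and $H^4(R,U^-)$ are pure of weight $4$, and hence so is $H^3(U^-)$. The only K\"unneth component that can pair non-trivially with $M$ is $H^2(T)\otimes H^1(T')$, and its weights are at least $5$. So every class of $H^3(U^-)$ vanishes on $M$.
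\end{proof}

\begin{thm}\label{every}
If $r\geqs3$, then $\cA_k\neq0$ for every $k\geqs2c-1$.
\end{thm}

\begin{proof}
Take the parabolic subgroup $P$ with $d=m$ that is listed in Appendix \ref{app}, and let $J$ be as in Proposition \ref{maximal}. Write $k=2c-1+j$, so that $\iota_P$ maps $\cA_k$ to $H_j(\Phi_P)$.

If $\ell=1$, then $j=0$ is covered by Proposition \ref{maximal} and Lemma \ref{spherical}, and $j\geqs1$ is covered by Proposition \ref{borel}.

Let $\ell\geqs2$. The table gives $m(L)<m$, so $J\leqs2c-2$. By Lemma \ref{spherical}, the classes supplied by Proposition \ref{maximal} lie in the $\cS$-module $\iota_P(\cA)$. In particular,
$$\iota_P(\cA)\ \supset\ \cS\cdot H_{<J}(\Phi_P).$$
By the last claim of Lemma \ref{coxeter}, this covers every $j<J$. For $j\geqs J$ we go through the table, using $J\geqs4m(L)$.

\emph{Rank two.} Here $N=m+1$ and $J=2(r-1)$, so Proposition \ref{borel} covers $j>J$. For $j=J$, Lemma \ref{free}(3) gives $\dim H_J(\Phi_P)\geqs2>\nu(L)$.

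\emph{Types $A_n$, $B_n$, $C_n$ with $n\geqs3$, type $D_n$ with $n\geqs5$, and type $E_7$.} Here $J>2m$. So $\iota_P(\cA)$ contains the classes of Lemma \ref{coxeter}, which lie in $2h-2$ consecutive degrees. Their products with the powers of $y_{1\ell}$ cover all higher degrees.

\emph{Type $E_6$.} We have $J\geqs32$. Lemma \ref{free}(2) gives free classes in all degrees in $[8,24]$. We multiply them by the powers of the essential $y_{1a}$ of degree $16$.

\emph{Type $E_8$.} We have $J\geqs108$. There are free classes in all degrees in $[31,69]$, and there is an essential $y_{1a}$ of degree $38$.

\emph{Type $D_4$.} We have $J\geqs12$. The classes of Lemma \ref{coxeter} of degrees $3,\dots,11$, whose period is $10$, cover every $j\geqs12$ except $j=12+10n$. These remaining degrees are covered by the free class of degree $6$ from Lemma \ref{free}(1), since the essential $y_{1a}$ have degrees $6$ and $10$.

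\emph{Type $F_4$.} We have $J\geqs20$. There are free classes in all degrees in $[8,19]$, and the essential $y_{1a}$ have degrees $14$ and $22$. So $\iota_P(\cA)$ has free classes in all degrees in $[22,41]$, and hence in all degrees $j\geqs22$. If $r\geqs4$, then $J\geqs30$ and we are done. If $r=3$, the values $j=20,21$ remain, that is, $k=79,80$. Let $P'$ be a maximal parabolic subgroup with Levi type $A_1+A_2$, so that $\dim G/P'=20$. In these degrees $\iota_{P'}$ takes values in the non-zero groups $H_0(\Phi_{P'})$ and $H_1(\Phi_{P'})$. Since $80\leqs4c-3$, Proposition \ref{maximal} and Lemma \ref{spherical} apply to $P'$ and finish the proof.
\end{proof}

\section{Homotopy Groups Beyond the Stable Range}

We return to an arbitrary non-abelian connected reductive group $G$, and we keep the notation $c=(r-1)m(G)$.

\begin{thm}\label{main}
Let $r\geqs2$. The isomorphism \eqref{stable} holds for $1\leqs k\leqs2c-2$, and no such isomorphism exists for $k=2c-1$. Moreover,
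$$\rk\pi_k(\X_r(G)^{good})>\rk\bigl(\pi_k(G)^r\times\pi_{k-1}(PG)\bigr)$$
in each of the following cases:
\begin{enumerate}
\item $r\geqs3$ and $k\geqs2c$;
\item $r=2$, the group $G$ has a factor of type $A_1$, and $k\geqs2c=2$;
\item $r=2$ and $k\geqs\dim G$.
\end{enumerate}
In particular, for $r\geqs3$ and $k\geqs1$, we have $\pi_k(\mathcal X_r(G))\cong\pi_k(G)^r\times\pi_{k-1}(PG)$ if and only if $k\leqs2(r-1)m(G)-2$.
\end{thm}

\begin{proof}
Corollary \ref{conn} treats $k\leqs2c-2$. By Theorem \ref{first}, the map $\gamma_{2c-1}$ is surjective with non-zero kernel. A surjective endomorphism of a finitely generated abelian group is injective, so the source and target of $\gamma_{2c-1}$ are not isomorphic.

For $k\geqs2$, put
$$a_k(G)=\dim\mathrm{Im}\bigl(\pi_k(Y^-)_\Q\to\pi_k(Y^+)_\Q\bigr),\qquad b_k(G)=\dim\pi_k(R_{hPG})_\Q .$$
Both numbers are additive over the simple factors. The map $Y^-\to Y^+$ factors through $Y$, so it suffices to prove that $a_k(G)>b_k(G)$.

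Let $G'$ be a simple factor, with Coxeter number $h'$, and suppose that $c'=(r-1)m(G')\geqs2$. We have $b_k(G')=0$ for $k>2h'$. By \eqref{les}, the map $\pi_k(F^+)_\Q\to\pi_k(Y^+)_\Q$ for $G'$ is therefore injective for $k\geqs2h'$. Writing $\cA(G')$ for the space $\cA$ of this factor, we get
\begin{equation}\label{ak}
a_k(G')\geqs\dim\cA_k(G')\qquad\text{for }k\geqs2h'.
\end{equation}

(1) Let $r\geqs3$. For $k<2c'$, Corollary \ref{conn} shows that $\pi_k(Y^-)\to\pi_k(R_{hPG})$ is surjective for $G'$, so $a_k(G')\geqs b_k(G')$. We claim that $a_k(G')>b_k(G')$ for $k\geqs2c'$.

We have $c'\geqs(r-1)(h'-1)\geqs h'$, and $c'=h'$ only in type $A_1$ with $r=3$. So \eqref{ak} and Theorem \ref{every} give $a_k(G')\geqs1$. Also $b_k(G')=0$, except in type $A_1$ with $r=3$ and $k=4$. In that case $b_4(G')=1$. However, $\iota_B$ maps $\cA_4(G')$ onto $H_1(\Phi_B)$, by Proposition \ref{maximal} and Lemma \ref{spherical}. The latter space has the basis $x_1\theta_{i1}$, $1\leqs i\leqs3$, so $a_4(G')\geqs3$. This proves the claim. Summing over the factors, at least one of which has $c'=c$, proves (1).

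(2) We have $b_2(G)=0$, and $b_k(G)$ is always finite. So this case follows from Lemma \ref{markov}.

(3) By (2), we may assume that every factor has rank at least $2$. Each factor $G'$ then has $c'\geqs2$, and $\dim G'$ exceeds both $2h'$ and twice the number of positive roots of $G'$. For $k\geqs\dim G$ we thus have $b_k(G')=0$, while $a_k(G')\geqs1$ by \eqref{ak} and Proposition \ref{borel}.

The last assertion follows because $\mathcal X_r(G)=\X_r(G)^{good}$ for $r\geqs3$ \cite[Section 5]{GLR}.
\end{proof}

\begin{cor}
If $c\geqs2$, the universal cover of $\X_r(G)^{good}$ is rationally hyperbolic. In particular, $\sum_{k\leqs n}\rk\pi_k(\X_r(G)^{good})$ grows exponentially in $n$.
\end{cor}

\begin{proof}
The universal cover is homotopy equivalent to the simply connected variety $Y$, and hence to a finite complex. By Theorem \ref{main}, its rational homotopy is infinite dimensional. For a simply connected finite complex, this implies exponential growth \cite[Section 33]{FHT}.
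\end{proof}

For $r\geqs4$, the stable groups remain direct summands in all degrees.

\begin{prop}\label{split}
If $r\geqs4$, then for every $k\geqs2$ the map $\gamma_k$ is split surjective, and
$$\pi_k(\mathcal X_r(G))\cong\pi_k(G)^r\times\pi_{k-1}(PG)\times\pi_k(F).$$
\end{prop}

\begin{proof}
Fix a pair $\sigma\in\wt G^2$ whose image in $G^2$ is good. Any tuple with $\sigma$ in two of its positions lies in $U$. So the inclusion of each factor of $R$ can be deformed into $U$, and $\pi_k(U)\to\pi_k(R)$ is split surjective.

The orbit map $g\mapsto(g\sigma g^{-1},1,\dots,1)$ is null-homotopic in $U$. To see this, first move the third and fourth entries along a path from $(1,1)$ to $\sigma$. Then, in the first two entries, replace $\sigma$ by a path from $\sigma$ to $(1,1)$. This null-homotopy gives a section of $\pi_k(Y)\to\pi_{k-1}(PG)$.

The two sections define a homomorphism $\pi_k(R)\times\pi_{k-1}(PG)\to\pi_k(Y)$. Its composite with $\gamma_k$ is triangular with invertible diagonal entries, so $\gamma_k$ is split surjective. Now apply \eqref{les}.
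\end{proof}

\begin{rem}
The bound $r\geqs4$ in Proposition \ref{split} cannot be lowered. For $G=\SL_2(\C)$ and $r=3$, the proof of Theorem \ref{first} shows that $\gamma_4$ has infinite cokernel.
\end{rem}

\begin{rem}
When $r=2$, the number $J$ in Proposition \ref{maximal} is too small for the argument of Theorem \ref{every}, and Lemma \ref{spherical} no longer shows that $\cA$ is an $\cS$-module. This is why Theorem \ref{main} leaves open the degrees $2m(G)\leqs k<\dim G$ when $r=2$ and $G$ has no factor of type $A_1$.
\end{rem}

\begin{exam}
For $E_8$ and $r=3$, formula \eqref{stable} holds exactly for $k\leqs226$, whereas the explicit range in \cite{GLR} is $k\leqs30$. Theorems \ref{first} and \ref{main} show that $\pi_k(\mathcal X_3(E_8))$ is infinite for every $k\geqs227$. Here are some first unstable groups, from Theorem \ref{first}:
\begin{align*}
\pi_3(\mathcal X_3(\SL_2(\C)))&\cong\Z^3\times\Z/8,\\
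\pi_{2n-1}(\mathcal X_2(\SL_{n+1}(\C)))&\cong\Z^3\times\Z/\bigl((n^2-1)(n-1)!\bigr)\qquad(n\geqs2),\\
\pi_9(\mathcal X_2(G_2))&\cong\Z^2\times\pi_9(G_2)^2\times\pi_8(G_2).
\end{align*}
\end{exam}

\appendix
\section{Flag Varieties of Least Dimension}\label{app}

For each simple type, the table lists $m$, $\nu$ and $h$, together with the Levi type of one parabolic subgroup with $\dim G/P=m$. These data follow by counting roots; compare \cite[Appendix A]{GLR}. The last two columns give the degrees in a minimal presentation of $H^*(G/P)$, in the cases where Theorem \ref{every} uses them. For $D_4$ the variety is the quadric of dimension $6$. For $F_4$, $E_6$ and $E_8$ the degrees come from \cite[Theorems 2, 4 and 7]{DZ}, after tensoring with $\Q$.

\[
\begin{array}{|l|c|c|c|c|c|c|c|}
\hline
G&m&\nu&h&[L,L]&m(L)&\text{ess. }s_b&\text{ess. }e_a\\
\hline\hline
A_1&1&1&2&1&&&\\
A_n,\ n\geqs2&n&2&n+1&A_{n-1}&n-1&&\\
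B_2&3&2&4&A_1&1&&\\
B_n,\ n\geqs3&2n-1&1&2n&B_{n-1}&2n-3&&\\
C_n,\ n\geqs3&2n-1&1&2n&C_{n-1}&2n-3&&\\
D_4&6&3&6&A_3&3&1,3&4,6\\
D_n,\ n\geqs5&2n-2&1&2n-2&D_{n-1}&2n-4&&\\
G_2&5&2&6&A_1&1&&\\
F_4&15&2&12&B_3&5&1,4&8,12\\
E_6&16&2&12&D_5&8&1,4&9,12\\
E_7&27&1&18&E_6&16&&\\
E_8&57&1&30&E_7&27&1,6,10&20,24,30\\
\hline
\end{array}
\]

\end{document}
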